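\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}

\title{Descent of models over maximal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective schemes over a maximal valued field $K$ of positive
characteristic, and their models over valued extensions $L$ of $K$ with
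regular residue field extension and pure value group extension. We
determine the special fibres which force such a model to be defined over
$K$: they are those whose stabilizer in the general linear group
contains no additive group and no noncentral multiplicative group. The
rank is arbitrary, the residue field may be imperfect, and no resolution
of singularities is used. We deduce a ruled residue theorem for constant
extensions in all dimensions, and a new case of the Ax--Kochen--Ershov
principle for maximal fields.
\end{abstract}

\maketitle

\section{Introduction}
The Ax--Kochen--Ershov principle predicts that a maximal valued field is
existentially closed in every extension in which its value group and its
residue field are existentially closed. In positive characteristic,
Kuhlmann \cite{Ktame} proved this for tame fields, and for extensions
without transcendence defect. For imperfect fields it is a well known
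problem, which is tied to the model theory of $\F_p((t))$ and to the
conjecture of Anscombe and Kuhlmann \cite{AK} on extremality of maximal
fields; see Open Problems 8--14 of \cite{Ksurvey}. Even for a trivially
valued base field one meets the hypothesis (R4) of \cite{ADF}. Knaf and
Kuhlmann \cite{KK} recently obtained its conclusion after a finite
purely inseparable extension of the base field.

In geometric terms, one has to bring models down from the valuation ring
$\cO_L$ of an extension $L$ to the valuation ring $\cO_K$ of the base
field. This leads to the following question:
\sn
{\it If $X$ is a projective scheme over a maximal field $K$, for which
special fibres must a model of $X_L$ over $\cO_L$ come from a model of
$X$ over $\cO_K$?}
\smallskip

For discrete valuations, one can spread the model out over a smooth
$\cO_K$-algebra by N\'eron desingularization, and compare smooth models
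by the theorem of Matsusaka and Mumford \cite{MM}. For general valuation
rings of positive characteristic the first of these tools is not
available. The descent theorems of \cite[Section 14]{KV} and \cite{DL}
avoid it, but they concern tame algebraic extensions $L|K$. Our
extensions are transcendental, and the objects may become wildly
ramified when one tries to split them.

We answer the question in characteristic $p>0$, for all extensions such
that the residue field extension is regular and the value group
extension has no torsion. Theorem~\ref{main} shows that an embedded
model descends if the stabilizer of its special fibre contains no $\Ga$
and no noncentral $\Gm$. Example~\ref{sharp} shows that this condition
is also necessary, and Example~\ref{defect} that ``maximal'' cannot be
replaced by ``henselian and perfect''. The special fibre may be singular
or nonreduced. In particular, good reduction with non-ruled special
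fibre always descends (Corollary~\ref{models}).

In Section~\ref{sectruled} we apply this to function fields.
Theorem~\ref{ruled} states that a divisorial valuation which first
appears after a constant extension has a ruled residue field. It is a
counterpart of Abhyankar's theorem on divisors over regular local rings
\cite{Abh} and of Ohm's ruled residue theorem \cite{Ohm}. It yields the
Ax--Kochen--Ershov principle for every function field that acquires a
suitable non-ruled valuation over some extension of the base
(Corollary~\ref{AKE}). We stress that we do not settle the principle in
general, nor (R4) or the extremality conjecture. Our method says nothing
about them when all the residue fields in question are ruled.

Let us describe the proof. A model is given by a matrix $g$ over $L$,
and it descends if the two images of $g$ over $L\otimes_K L$ differ by
an integral matrix. If they do not, then a connectedness argument
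provides valuations on $L\otimes_K L$ at which they fail to do so by an
arbitrarily small amount. In the limit we obtain an unbounded point of a
torsor under the stabilizer. This use of an unbounded point goes back to
Peterzil and Steinhorn \cite{PS}; for algebraic groups see \cite{KSY}.
Over an imperfect residue field it does not suffice, because the
stabilizer could be a wound unipotent group. Torsors under such groups
are bounded at valuations with separable residue field
(Section~\ref{sectwound}), but in general not at the others. The main
point is therefore to keep the valuations almost separable without
losing connectedness. We achieve this in Section~\ref{sectsep} by means
of the higher derivations constructed in Section~\ref{sectder}. The
passage to the limit in Section~\ref{sectequal} is the usual
decomposition of an ultraproduct by coarsenings.

\section{Some preliminaries}
All fields have characteristic $p>0$. The value group, residue field and
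valuation ring of $(K,v)$ are written $vK$, $Kv$ and $\cO_K$, and the
valuation may be trivial. The field is {\bf maximal} if it has no proper
immediate extension. We use three standard facts about a maximal field
$(K,v)$; see \cite{Kap}, \cite{FS}. Every finite-dimensional valued
$K$-vector space has a {\bf valuation basis}, that is, a basis $(e_i)$
with $v\sum c_ie_i=\min\,(vc_i+ve_i)$ for all $c_i\in K$. If $w$ is a
coarsening of $v$, then $(K,w)$ is maximal, and so is $Kw$ with its
induced valuation. Finally, $\cO_K$ is a pure-injective module, so
$\mathrm{Ext}^1_{\cO_K}(M,\cO_K)=0$ for every flat module $M$.

Unless stated otherwise, we work in the following situation:
\begin{equation}\label{sit}
\left\{\begin{array}{l}
(K,v)\mbox{ is maximal and $(L|K,v)$ is an extension,}\\
vL/vK \mbox{ is torsion free,}\\
Lv|Kv \mbox{ is regular.}
\end{array}\right.
\end{equation}

Take two extensions $L_1,L_2$ of $(K,v)$ with values in a common ordered
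group. For $x\in L_1\otimes_K L_2$, let $vx$ be the largest value of
$\min_i(va_i+vb_i)$ over all representations $x=\sum a_i\otimes b_i$. It
is attained whenever the $a_i$ or the $b_i$ form a valuation basis of
their $K$-span. The associated graded ring is the tensor product of
those of $L_1$ and $L_2$ over that of $K$. If it is a domain, then $v$
is a valuation, which we call the {\bf tensor valuation}.

\begin{lemma}\label{tensor}
Assume (\ref{sit}).
\sn
a) If $vL=vK$ and $L'$ is any valued extension of $K$, then $v$ is a
valuation on $L\otimes_K L'$. The ring of elements of nonnegative value
is $\cO_L\otimes_{\cO_K}\cO_{L'}$, and its residue ring is
$Lv\otimes_{Kv}L'v$.
\sn
b) If $vL=vK$ and $w$ is a coarsening of $v$, then (\ref{sit}) holds for
$(L|K,w)$ and for $Lw|Kw$ with the induced valuation. The tensor
valuation for $v$ is the composition of the tensor valuations of these
two extensions.
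\sn
c) There is a maximal extension $K'$ of $K$ with $vK'=vL$ and $K'v=Kv$.
The function $v$ is a valuation on $L\otimes_K K'$. The quotient field
$L'$ of this ring has value group $vL$, and $L'v|Lv$ is regular.
\end{lemma}
\begin{proof}
a): Every finite-dimensional $K$-subspace of $L$ has a basis of elements
of value $0$ with $Kv$-linearly independent residues. This gives the
description of the two rings. The second is a domain since $Lv|Kv$ is
regular.
\sn
b): The bases just chosen have the same property for $w$, and their
$w$-residues have it for the induced valuation. This proves the last
assertion. Part a), applied to $Lw|Kw$ and the algebraic closure of
$Kw$, shows that $Lw|Kw$ is regular.
\sn
c): Extensions with prescribed value group and unchanged residue field
exist, and we pass to a maximal immediate extension of one of them. The
graded ring of $L\otimes_K K'$ has a unit in each degree. Its part of
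degree $0$ is a twisted group algebra of $vL/vK$ over $Lv$, hence a
directed union of Laurent polynomial rings over $Lv$.
\end{proof}

We fix $N\geq1$ and denote by $T$ the diagonal torus of $\GL_N$ and by
$U$ the group of upper unitriangular matrices. Column operations show
that over every valued field,
\begin{equation}\label{iwasawa}
\GL_N(L)\>=\>T(L)\,U(L)\,\GL_N(\cO_L)\>=\>U(L)\,T(L)\,\GL_N(\cO_L)\;.
\end{equation}

\begin{lemma}\label{lattice}
Take extensions $L_1,L_2$ of the maximal field $K$ such that $v$ is a
valuation on $L_1\otimes_K L_2$, and take $g_i\in\GL_N(L_i)$. If
$g_2^{-1}g_1$ and its inverse have entries of nonnegative value, then
$g_1\in\GL_N(K)\,T(L_1)\,\GL_N(\cO_{L_1})$.
\end{lemma}
\begin{proof}
For $x\in(L_1\otimes_K L_2)^N$, let $\nu(x)$ be the least value of an
entry of $g_1^{-1}x$, or equivalently, of $g_2^{-1}x$. Choose a
valuation basis $e_1,\ldots,e_N$ of $(K^N,\nu)$. Write $x\in L_1^N$ as
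$\sum_j a_jx_j$, where $x_j=\sum_i c_{ji}e_i\in K^N$ and the
$a_j\in L_1$ form a valuation basis of their $K$-span. Computing with
$g_2$, we find
\[
\nu(x)=\min_j\,(va_j+\nu(x_j))=\min_{i,j}\,(va_j+vc_{ji}+\nu(e_i))
=\min_i\Big(v\sum_j a_jc_{ji}+\nu(e_i)\Big)\;.
\]
So $(e_i)$ is also a valuation basis of $(L_1^N,\nu)$. If $t_i\in L_1$
has value $-\nu(e_i)$, then the $t_ie_i$ are a basis of the lattice
$g_1\cO_{L_1}^N$. This is our assertion.
\end{proof}

Suppose that $vL=vK$. For $g\in U(L)$, we let $-\delta(g)$ be the least
value of an entry of
\[
c(g)\>:=\>(1\otimes g)^{-1}(g\otimes 1)\>\in\> U(L\otimes_K L)\;.
\]
Note that $\delta(g)\geq0$, and that $c(g_0g)=c(g)$ for $g_0\in U(K)$.

\begin{corollary}\label{delta}
Assume (\ref{sit}) and $vL=vK$. Then $\delta(g)=0$ if and only if
$g\in U(K)\,U(\cO_L)$.
\end{corollary}
\begin{proof}
One implication is clear. Suppose that $\delta(g)=0$. Since
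$T(L)=T(K)T(\cO_L)$, Lemma~\ref{lattice} and (\ref{iwasawa}) give
$u\in U(K)$ and $t\in T(K)$ with $t^{-1}u^{-1}g\in\GL_N(\cO_L)$. This
matrix is triangular with diagonal $t^{-1}$. Hence $t\in T(\cO_K)$ and
$u^{-1}g\in U(\cO_L)$.
\end{proof}

\section{Torsors under wound groups}\label{sectwound}
Let $S$ be a unipotent group scheme of finite type over a field $\ell$;
it need not be smooth. We call $S$ {\bf wound} if every morphism of
schemes $\A^1_\ell\to S$ is constant. If $S$ is not wound, then it has a
subgroup isomorphic to $\Ga$. Indeed, a nonconstant morphism sending $0$
to $1$ generates a smooth connected subgroup which is not wound, and a
theorem of Tits applies to it \cite[Proposition B.3.2]{CGP}.

The arguments of this section are those of Tits' theory
\cite[Appendix B]{CGP}. Related results on torsors over geometrically
regular rings are found in \cite{BCS}. We give the proofs because we
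need nonsmooth groups and arbitrary valuations.

\begin{lemma}\label{quotient}
A nontrivial wound group $S$ has a nontrivial quotient which is the
kernel of an additive polynomial $\Psi:\Ga^r\to\Ga$ with the following
property. Every variable occurs in $\Psi$, and if $c_iX_i^{p^{m_i}}$ is
the term of highest degree in $X_i$, then
\[
\Psi_0\>:=\>\sum_{i=1}^r c_iX_i^{p^{m_i}}
\]
has no nontrivial zero in any separable extension of $\ell$.
\end{lemma}
\begin{proof}
Suppose first that the image of every homomorphism $S\to\Ga^r$ is a
vector group, that is, isomorphic to some $\Ga^s$ with $s\geq0$. Let $A$
be the largest commutative quotient of $S$. The cokernel of its
Verschiebung embeds in some $\Ga^r$ (see \cite[IV, \S3]{DG}), so it is a
vector group. The successive quotients of the Verschiebung filtration of
$A$ are quotients of Frobenius twists of this cokernel. Hence $A$ is
split, and as a scheme it is an affine space \cite[IV, \S4]{DG}.

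As $S$ is nilpotent, there is a largest $n\geq1$ for which the $n$-fold
commutator map $S^n\to S$ is nontrivial; for $n=1$ we mean the identity.
This map has central values and is a homomorphism in each variable. So
it factors through the affine space $A^n$. It is nonconstant on some
polynomial curve, which is impossible since $S$ is wound.

We can thus choose a minimal $r$ such that some $S\to\Ga^r$ has an image
$Q$ which is not a vector group. The projection of $Q$ to the first
$r-1$ coordinates is a vector group $\Ga^s$. As $Q$ embeds in
$\Ga^{s+1}$, we have $s=r-1$. Therefore $\Ga^r/Q$ is split of dimension
$1$, so $Q$ is the kernel of an additive polynomial $\Psi$. By
minimality of $r$, all variables occur in $\Psi$, in any system of
additive coordinates. We choose coordinates for which $\sum m_i$ is
least.

Suppose that $(a_i)$ is a nontrivial zero of $\Psi_0$ over $\ell$. Take
$j$ with $m_j$ maximal among the indices with $a_j\ne0$. Replace $X_j$
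by $a_jX_j$, and $X_i$ by $X_i+a_iX_j^{p^{m_j-m_i}}$ for the other $i$
with $a_i\neq0$. This lowers $m_j$ and leaves the other $m_i$ unchanged,
a contradiction.

A nontrivial zero in a separable extension specializes to a nontrivial
zero $(a_i)$ in a finite separable extension $\ell'$. Put $m=\max m_i$.
For each $d\in\ell'$, also $(a_id^{p^{m-m_i}})$ is a zero. Since the
trace commutes with $p$-th powers,
$(\mathrm{Tr}_{\ell'|\ell}(a_id^{p^{m-m_i}}))$ is a zero over $\ell$. It
is nontrivial for suitable $d$, because the $p^e$-th powers span $\ell'$
over $\ell$ for every $e$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{bounded}
Let $S$ be wound over $\ell$. Take a valued field $(E,u)$ with
$\ell\subseteq\cO_E$ such that $Eu|\ell$ is separable. Then
$P(E)=P(\cO_E)$ for every fppf torsor $P$ under $S$ over $\cO_E$.
\end{proposition}
\begin{proof}
We first treat the group $Q=\ker\Psi$ of Lemma~\ref{quotient}. Torsors
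under $\Ga^r$ over $\cO_E$ are trivial, so a $Q$-torsor is given by an
equation $\Psi(X)=c$ with $c\in\cO_E$. Take a solution $x\in E^r$ and
suppose that $\gamma:=\min_i p^{m_i}ux_i<0$. All terms of $\Psi(x)-c$
outside of $\Psi_0(x)$ have value greater than $\gamma$. Among the
indices that attain the minimum, take $j$ with $m_j$ maximal. For these
indices $i$, let $a_i$ be the residue of $x_i/x_j^{p^{m_j-m_i}}$, and
for the others let $a_i=0$. Then $(a_i)$ is a nontrivial zero of
$\Psi_0$ in $Eu$, which is impossible.

The general case follows by noetherian induction on closed subgroups.
Let $S'$ be the kernel of $S\to Q$, and take $x\in P(E)$. The image of
$x$ in the $Q$-torsor $P/S'$ is an $\cO_E$-point. The fibre of $P$ over
this point is a torsor under the wound proper subgroup $S'$, and $x$ is
one of its $E$-points. Hence $x\in P(\cO_E)$.
\end{proof}

\begin{corollary}\label{sepwound}
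A wound group remains wound over every separable extension $\ell'$ of
$\ell$.
\end{corollary}
\begin{proof}
Apply the proposition to the trivial torsor and to the valuation at
infinity of a rational function field over $\ell'$.
\end{proof}

\section{Higher derivations of maximal fields}\label{sectder}
In this and the next section we assume:
\begin{equation}\label{sit1}
\mbox{(\ref{sit}) holds, $L$ is maximal, and }\{0\}\ne vK=vL\subseteq\R\;.
\end{equation}
We fix a set $\mathcal B\subset\cO_L$ which consists of lifts in $K$ of
a $p$-basis of $Kv$ and of lifts of a $p$-basis of $Lv$ over $Kv$. Since
$Lv|Kv$ is separable, the residues of $\mathcal B$ form a $p$-basis of
$Lv$.

Let us call a ring homomorphism $R\to R'$ {\bf differentially flat} if
its cotangent complex is a flat $R'$-module placed in degree $0$. By a
theorem of Gabber and Ramero, $\F_p\to\cO$ is differentially flat for
every valuation ring $\cO$ of characteristic $p$; see
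\cite[Theorem 6.5.8(ii) and Corollary 6.5.21]{GR}.

\begin{lemma}\label{dflat}
The homomorphism $\cO_K\to\cO_L$ is differentially flat.
\end{lemma}
\begin{proof}
Let $K'$ be the perfect hull of $K$. By part a) of Lemma~\ref{tensor},
$\cO:=\cO_L\otimes_{\cO_K}\cO_{K'}$ is a valuation ring of the field
$L\otimes_K K'$. The perfect ring $\cO_{K'}$ has trivial cotangent
complex over $\F_p$, so $\cO_{K'}\to\cO$ is differentially flat. The
assertion follows by faithfully flat descent along $\cO_L\to\cO$.
\end{proof}

\begin{lemma}\label{lift}
Let $\cO$ be the valuation ring of a maximal field, with maximal ideal
$\mathfrak m$, and let $R\to\cO$ be differentially flat. Take
$x_1,\ldots,x_m\in\cO$ whose differentials are linearly independent in
$\Omega_{\cO|R}/\mathfrak m\,\Omega_{\cO|R}$, and consider $\cO$ as an
algebra over $R[X]=R[X_1,\ldots,X_m]$ through $X_i\mapsto x_i$. Let
$z=(z_1,\ldots,z_s)$ be variables. Then every lift $R[X]\to\cO[[z]]$ of
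the structure map factors through a homomorphism $\cO\to\cO[[z]]$ which
is the identity modulo $(z)$.
\end{lemma}
\begin{proof}
The cotangent complex of $R[X]\to\cO$ is the cone of the map
$\cO^m\to\Omega_{\cO|R}$ given by the $dx_i$. Suppose that
$\sum a_i\,dx_i=a\omega$ and that $a$ does not divide all $a_i$.
Dividing by an $a_i$ of least value, which is possible as
$\Omega_{\cO|R}$ is torsion free, we contradict the independence of the
$dx_i$. So the map is injective with torsion free, hence flat, cokernel
$M$. The obstruction to lifting from $\cO[[z]]/(z)^n$ to
$\cO[[z]]/(z)^{n+1}$ lies in $\mathrm{Ext}^1(M,(z)^n/(z)^{n+1})$, which
is zero.
\end{proof}

\begin{proposition}\label{flow}
Assume (\ref{sit1}) and take distinct $b_1,\ldots,b_s\in\mathcal B$.
There is a ring homomorphism $D:L\to L[[z]]$,
$Da=\sum_\alpha(D_\alpha a)z^\alpha$, such that
\[
D_0a=a\,,\qquad D(K)\subseteq K[[z]]\,,\qquad Db_i=b_i+z_i\,,\qquad
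v(D_\alpha a)\geq va
\]
for all $a\in L$ and all $i$ and $\alpha$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lift} to $\F_p\to\cO_K$ and to those $b_i$ which
lift elements of the $p$-basis of $Kv$. If $vK$ is discrete, we add a
uniformizer $t$ to this list and prescribe $Dt=t$. This is allowed
because $dt$ spans the kernel of
$\Omega_{\cO_K|\F_p}\otimes Kv\to\Omega_{Kv|\F_p}$, which is nonzero.
Then we apply the lemma to $\cO_K\to\cO_L$ and to the remaining $b_i$.
We obtain $D:\cO_L\to\cO_L[[z]]$, and it extends to $L$.

For real $r>0$, the function
$v_r(a):=\min_\alpha(v(D_\alpha a)+|\alpha|r)$ on $\cO_L$ is the
composition of $D$ with a Gau\ss\ valuation. It vanishes on units and is
positive on the maximal ideal. Since $v$ has rank $1$, it follows that
$v_r=\lambda v$ for some $\lambda>0$. If $vL$ is dense, we evaluate at
an element $a$ with $0<va<r$, and otherwise at $t$. In both cases we
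find $\lambda=1$. Letting $r$ tend to $0$, we obtain the required
inequality on $\cO_L$. It says that $Da/a$ is a unit of $\cO_L[[z]]$ for
$a\neq0$, so it holds on $L$.
\end{proof}

\section{Almost separable valuations}\label{sectsep}
We continue to assume (\ref{sit1}). Let $\cM$ be the set of all
semivaluations $\xi:L\otimes_K L\to\R\cup\{\infty\}$ with
$\xi(f)\geq vf$ for all $f$, with the topology of pointwise convergence.
Each of them restricts to $v$ on both copies of $L$. The set $\cM$ is
the Berkovich spectrum of the completion of $L\otimes_K L$. The norm of
this Banach ring is multiplicative, so it has no nontrivial idempotents.
By Shilov's idempotent theorem \cite[Section 7.4]{Ber}, $\cM$ is
connected. Two of its points are the tensor valuation $v$ and the
composition $\xi_\Delta$ of $v$ with the multiplication
$L\otimes_K L\to L$.

\begin{proposition}\label{almost}
Take $g\in U(L)$, real numbers $0<\varepsilon<\delta(g)$ and $\eta>0$,
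and distinct $b_1,\ldots,b_s\in\mathcal B$. Then there is a real valued
field $(\Omega,v)$ with two valuation preserving embeddings
$\iota_1,\iota_2:L\to\Omega$ that agree on $K$, such that:
\sn
a) the least value of an entry of $\iota_2(g)^{-1}\iota_1(g)$ is
$-\varepsilon$;
\sn
b) for all families $(f_\alpha)$ in $\Omega$ indexed by
$\alpha\in\{0,\ldots,p-1\}^s$,
\[
v\sum_\alpha\iota_1(b)^\alpha f_\alpha^p\>\leq\>
\min_\alpha\, v(f_\alpha^p)+\eta\;.
\]
\end{proposition}
\begin{proof}
Take $D$ as in Proposition~\ref{flow}. As $D(K)\subseteq K[[z]]$, the
rule
\[
D(a\otimes a')\>:=\>(Da\otimes1)(1\otimes Da')
\]
defines a ring homomorphism from $L\otimes_K L$ to
$(L\otimes_K L)[[z]]$. Its coefficients satisfy $v(D_\alpha f)\geq vf$.
Choose $r>0$ with $s(p-1)r\leq\eta$, and for $\xi\in\cM$ set
\[
\xi'(f)\>:=\>\min_\alpha\,(\xi(D_\alpha f)+|\alpha|r)\;.
\]
By Gau\ss' Lemma, $\xi'\in\cM$. The terms of the minimum tend to
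$\infty$ uniformly in $\xi$, so $\xi\mapsto\xi'$ is continuous. This map
fixes $v$, since $v\leq v'$ and the term for $\alpha=0$ gives
$v'\leq v$. It also fixes $\xi_\Delta$, since $D$ commutes with the
multiplication map.

The least $\xi'$-value of an entry of $c(g)$ is therefore a continuous
real function of $\xi$, which is $0$ at $\xi_\Delta$ and $-\delta(g)$ at
$v$. As $\cM$ is connected, it takes the value $-\varepsilon$ at some
$\xi$. Let $\Omega$ be the quotient field of $L\otimes_K L$ modulo the
support of $\xi'$, with the valuation induced by $\xi'$. Then a) holds.

For b), we may clear denominators and assume that
$f_\alpha\in L\otimes_K L$. We write $b_i$ for $b_i\otimes1$ and put
$f=\sum b^\alpha f_\alpha^p$ and $F_\alpha=(Df_\alpha)^p$. Then
$Df=\sum(b+z)^\alpha F_\alpha$. The partial derivatives with respect to
the $z_i$ annihilate the $F_\alpha$. So for
$\beta\in\{0,\ldots,p-1\}^s$,
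\[
\partial_z^\beta(Df)\>=\>\sum_{\alpha\geq\beta}
\frac{\alpha!}{(\alpha-\beta)!}\,(b+z)^{\alpha-\beta}F_\alpha\;.
\]
This is a triangular system for the $F_\alpha$. Its coefficients have
nonnegative Gau\ss\ value, and its diagonal entries $\beta!$ are units.
Each derivative lowers the Gau\ss\ value by at most $r$. Solving the
system, we find $\xi'(f_\alpha^p)\geq\xi'(f)-s(p-1)r$ for all $\alpha$,
as desired.
\end{proof}

\section{Extensions with the same value group}\label{sectequal}
We fix a representation $V$ of $\GL_N$ over $\Z$, free of finite rank,
and let $\PP V$ be the projective space of its lines. Every point of
$\PP V(L)$ extends uniquely to $\cO_L$ and so has a {\bf reduction} in
$\PP V(Lv)$. Stabilizers are always taken as group schemes. In this
section we assume:
\begin{equation}\label{sit2}
\left\{\begin{array}{l}
\mbox{(\ref{sit}) holds and } vL=vK,\\
y\in\PP V(K)\mbox{ and } g\in U(L),\\
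\bar y\in\PP V(Lv)\mbox{ is the reduction of } g^{-1}y,\\
S\mbox{ is the stabilizer of $\bar y$ in } U_{Lv}.
\end{array}\right.
\end{equation}

\begin{lemma}\label{transporter}
Take a field extension $\ell|k$, a point $\bar y\in\PP V(\ell)$ with
stabilizer $S$ in $U_\ell$, a valued field $E$, and two embeddings
$\sigma_1,\sigma_2:\ell\to\cO_E$ that agree on $k$. If the points
$\sigma_1\bar y$ and $\sigma_2\bar y$ lie in the same $U(E)$-orbit, then
the $\cO_E$-scheme
\[
P\>:=\>\{h\in U\mid h\cdot\sigma_1\bar y=\sigma_2\bar y\}
\]
is an fppf torsor under $\sigma_1^*S$.
\end{lemma}
\begin{proof}
Let $W\subseteq\PP V_k$ be the schematic image of the orbit map
$U_\ell\to\PP V_k$. It is integral and stable under $U$. A reduced
algebraic stack with quasi-compact inertia has a dense open substack
which is a gerbe \cite[Tag 06RC]{St}. So there is a nonempty stable open
$W^\circ\subseteq W$ such that $[W^\circ/U]$ is a gerbe over an
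algebraic space $R$. This space is quasi-separated, so after shrinking
we may assume that it is an affine scheme \cite[Tag 06NH]{St}.

The generic point of $U_\ell$ maps to $W^\circ$. As $W^\circ$ is stable,
$\bar y\in W^\circ(\ell)$. Hence $\sigma_1\bar y$ and $\sigma_2\bar y$
are $\cO_E$-points of $W^\circ$. Their images in $R$ agree over $E$, and
therefore over $\cO_E$. By the definition of a gerbe, $P$ has sections
locally in the fppf topology. Thus it is a torsor under the stabilizer
of $\sigma_1\bar y$.
\end{proof}

\begin{proposition}\label{rankone}
Assume (\ref{sit2}) and that $v$ has rank $1$. If $\delta(g)>0$, then
$S$ is not wound.
\end{proposition}
\begin{proof}
We may replace $L$ by a maximal immediate extension, so that
(\ref{sit1}) holds. For each integer $m>1/\delta(g)$ and each finite
$b\subseteq\mathcal B$, we apply Proposition~\ref{almost} with
$\varepsilon=1/m$ and $\eta=1/m^2$. The pairs $(m,b)$ form a directed
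set. Let $\Omega^*$ be the ultraproduct of the fields so obtained, for
an ultrafilter containing all final segments of this set. It has values
in an ultrapower $\R^*$ of $\R$, and it comes with two embeddings
$\iota_1,\iota_2$ of $L$. The family $(1/m)$ defines a positive
infinitesimal $\varepsilon\in\R^*$.

Let $H_1$ be the smallest convex subgroup of $\R^*$ containing
$\varepsilon$, and $H_0$ the largest one not containing it. Let $E$ be
the residue field of the coarsening of $\Omega^*$ with values in
$\R^*/H_1$, and let $u$ be the induced valuation of $E$ with values in
$H_1/H_0$. Positive real numbers are larger than $H_1$. Hence
$\iota_1,\iota_2$ induce embeddings $\sigma_1,\sigma_2:Lv\to\cO_E$ which
agree on $Kv$.

We claim that $Eu$ is separable over $\sigma_1(Lv)$. Otherwise, some
finite part $b$ of $\mathcal B$ would become $p$-dependent in $Eu$.
There would then be $f_\alpha\in\Omega^*$ with
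$\min v(f_\alpha^p)\in H_0$ and
$v\sum\iota_1(b)^\alpha f_\alpha^p>H_0$. Since $\varepsilon^2\in H_0$,
this contradicts part b) of Proposition~\ref{almost}.

By part a) of that proposition, $h:=\iota_2(g)^{-1}\iota_1(g)$ has a
residue $\bar h\in U(E)$ which does not lie in $U(\cO_E)$. Since $y$ is
defined over $K$, we have
$h\cdot\iota_1(g^{-1}y)=\iota_2(g^{-1}y)$, whence
$\bar h\cdot\sigma_1\bar y=\sigma_2\bar y$. So $\bar h$ is a nonintegral
point of the torsor of Lemma~\ref{transporter}. By
Proposition~\ref{bounded}, $S$ cannot be wound.
\end{proof}

We now remove the condition on the rank.

\begin{proposition}\label{anyrank}
Assume (\ref{sit2}). If $S$ is wound, then $g\in U(K)\,U(\cO_L)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{delta}, we have to show that $S$ is not wound if
$\delta(g)>0$. We will use part b) of Lemma~\ref{tensor} throughout.

Let $w'$ be the coarsening of $v$ by the convex subgroup generated by
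$\delta(g)$. Corollary~\ref{delta} for $w'$ shows that $g=g_0g_1$ with
$g_0\in U(K)$ and $g_1\in U(L)$ integral for $w'$. We replace $L|K$ by
$Lw'|Kw'$, and $y$ and $g$ by the $w'$-reductions of $g_0^{-1}y$ and
$g_1$. This changes neither $\bar y$ nor $\delta(g)$. So we may assume
that $w'$ is trivial.

Then $v$ has a coarsening $w$ of rank $1$, and $c(g)$ is not integral
for $w$. Let $y'\in\PP V(Lw)$ be the $w$-reduction of $g^{-1}y$. By
Proposition~\ref{rankone}, there is a nonconstant polynomial
$\phi(Z)=1+\sum_{j\geq1}\phi_jZ^j$ with values in $U$, defined over
$Lw$, which fixes $y'$. Write $\bar w$ for the induced valuation of
$Lw$, and $\bar w\phi_j$ for the least value of an entry of $\phi_j$.
Choose an extension of $(Lw,\bar w)$ with divisible value group and the
same residue field $Lv$, and in it an element $a$ with
$\min_j(\bar w\phi_j+j\,\bar wa)=0$. The reduction of $\phi(aZ)$ is a
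nonconstant morphism from $\A^1_{Lv}$ to $S$.
\end{proof}

\section{A descent theorem for models}
We can now answer the question raised in the introduction.

\begin{theorem}\label{main}
Assume (\ref{sit}). Take $y\in\PP V(K)$ and $g\in\GL_N(L)$, and let
$G\subseteq\GL_{N,Lv}$ be the stabilizer of the reduction $\bar y$ of
$g^{-1}y$.
\sn
a) If $G$ has no subgroup isomorphic to $\Ga$, then
\[
g\>\in\>\GL_N(K)\,T(L)\,\GL_N(\cO_L)\;.
\]
b) If in addition every subgroup of $G$ isomorphic to $\Gm$ consists of
scalar matrices, then
\[
g\>\in\>\GL_N(K)\,L^\times\,\GL_N(\cO_L)\;.
\]
\end{theorem}
\begin{proof}
Multiplying $g$ on the right by an element of $\GL_N(\cO_L)$ replaces
$G$ by a conjugate, so we are free to do so.
\sn
a): By (\ref{iwasawa}) we may assume that $g=tu$ with $t\in T(L)$ and
$u\in U(L)$. The group $S:=G\cap U$ is wound. Take $K'$ and $L'$ as in
part c) of Lemma~\ref{tensor}. Then $L'|K'$ satisfies (\ref{sit}), and
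$vL'=vK'$. Write $t=t_0t_1$ with $t_0\in T(K')$ and
$t_1\in T(\cO_{L'})$, and put $u'=t_1ut_1^{-1}$, so that $g=t_0u't_1$.
The point $u'^{-1}(t_0^{-1}y)$ reduces to $\bar t_1\bar y$. The
stabilizer of the latter in $U$ is isomorphic to $S_{L'v}$, which is
wound by Corollary~\ref{sepwound}. Proposition~\ref{anyrank} yields that
$u'\in U(K')U(\cO_{L'})$. Hence $g\in\GL_N(K')\GL_N(\cO_{L'})$, and we
conclude by Lemma~\ref{lattice} with $L_1=L$ and $L_2=K'$.
\sn
b): In view of a), and after replacing $y$ by a translate under
$\GL_N(K)$, we may assume that $g=\mathrm{diag}(t_1,\ldots,t_N)$. If all
$vt_i$ are congruent modulo $vK$, we are done. Suppose they are not.
Their classes generate a free abelian subgroup of $vL/vK$, so there is a
homomorphism $\chi$ from this subgroup to $\Z$ for which the $\chi(vt_i)$
are not all equal. Set
$\lambda(Z)=\mathrm{diag}(Z^{\chi(vt_1)},\ldots,Z^{\chi(vt_N)})$.

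Choose a basis of $V$ consisting of weight vectors for $T$. A nonzero
coordinate of $g^{-1}y$ of weight $\mu$ has value in $-v\mu(g)+vK$.
Hence the class of $v\mu(g)$ is the same for all weights $\mu$ occurring
in $\bar y$. Since $\mu(\lambda(Z))=Z^{\chi(v\mu(g))}$, the image of
$\lambda$ fixes $\bar y$. It is a noncentral $\Gm$, contrary to our
assumption.
\end{proof}

The theorem applies to closed subschemes $X\subseteq\PP^{N-1}_K$, since
the Hilbert scheme has an equivariant closed embedding in some $\PP V$.
If $y$ is the point of $X$, then $\bar y$ is the point of the special
fibre of the schematic closure of $g^{-1}X_L$ in $\PP^{N-1}_{\cO_L}$.
The conclusion of b) says that this closure is, up to a change of
coordinates over $\cO_L$, the base change of a model of $X$ over
$\cO_K$.

We call an integral variety over a field $\ell$, or its function field
$\mathcal F$, {\bf ruled} if $\mathcal F=\mathcal F_0(Z)$ for some
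intermediate field $\mathcal F_0$ of $\mathcal F|\ell$ and some $Z$
transcendental over $\mathcal F_0$. By a classical result of Rosenlicht
\cite{Ros}, an integral variety with a nontrivial action of $\Ga$ or
$\Gm$ is ruled.

\begin{corollary}\label{models}
Assume (\ref{sit}). Let $X$ be a projective $K$-scheme with an ample
line bundle $H$. Take a flat projective model $\cX$ of $X_L$ over
$\cO_L$ to which $H_L$ extends as an ample line bundle. Suppose that its
special fibre $Y$ satisfies $H^0(Y,\cO_Y)=Lv$ and admits no nontrivial
action of $\Ga$ or $\Gm$. (This holds if $Y$ is geometrically integral
and not ruled.) Then $\cX$ is the base change of a model of $X$ over
$\cO_K$.

If moreover $Kv$ is existentially closed in $Lv$ and $Y$ has a smooth
$Lv$-point, then $X$ has a smooth $K$-point.
\end{corollary}
\begin{proof}
The sections of a high power of the line bundle on $\cX$ form a lattice
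in $H^0(X,H^m)\otimes_K L$. They embed $\cX$ as the closure of some
$g^{-1}X_L$, in such a way that $Y$ lies in no hyperplane. A subgroup
$\Ga$ or $\Gm$ of the stabilizer acts trivially on $Y$. It therefore
acts on $\cO_Y(1)$ through global units, and so consists of scalar
matrices. Now Theorem~\ref{main} applies. For the last assertion, the
special fibre of the model over $\cO_K$ has a smooth $Kv$-point, which
lifts by Hensel's Lemma.
\end{proof}

The condition on the stabilizer cannot be weakened for any special
fibre:

\begin{example}\label{sharp}
Take any field $\ell$ and a point $\bar y\in\PP V(\ell)$ whose
stabilizer contains $\Ga$ or a noncentral $\Gm$, parametrized by $\phi$.
Let $K=\ell$ with the trivial valuation, $L=\ell((t))$, $y=\bar y$ and
$g=\phi(1/t)$. Then (\ref{sit}) holds and $g^{-1}y$ reduces to $\bar y$.
But the image of $g$ in $\mathrm{PGL}_N$ is not integral, so the
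conclusion of part b) fails.
\end{example}

Nor can maximality be replaced by the condition that $K$ is henselian
and perfect:

\begin{example}\label{defect}
Let $K$ be the perfect hull of $\F_p((t))$ and $L=K(\vartheta)$, where
$\vartheta^p-\vartheta=1/t$. This extension is immediate, and
$v(\vartheta-a)<0$ for all $a\in K$; see \cite[Example 3.12]{Kdef}. Let
$X\subset\PP^1_K$ consist of $\infty$ and the zeros of $Z^p-Z-1/t$, and
let $g\in U(L)$ be the translation by $\vartheta$. The special fibre is
$\PP^1(\F_p)$, whose stabilizer is finite modulo scalars. But
$g\notin U(K)U(\cO_L)$. As in the proof of Corollary~\ref{delta}, this
shows that the conclusions of Theorem~\ref{main} fail.
\end{example}

\section{An application to ruled residue fields}\label{sectruled}
Let $F|K$ be a regular function field of transcendence degree $n$, and
write $F.L$ for the quotient field of $F\otimes_K L$. An extension $w$
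of $v$ from $L$ to $F.L$ will be called {\bf divisorial} if $w(F.L)=vL$
and $(F.L)w|Lv$ has transcendence degree $n$. In this case the residue
field extension is finitely generated.

\begin{theorem}\label{ruled}
Assume (\ref{sit}) and that $L$ is maximal. Take a divisorial valuation
$w$ of $F.L|L$ whose residue field is not ruled over $Lv$. Then $w$
restricts to a divisorial valuation of $F|K$, and $w$ is the tensor
valuation on $F\otimes_K L$. In particular, $(F.L)w$ is the quotient
field of $Fw\otimes_{Kv}Lv$.
\end{theorem}
\begin{proof}
Take a finite-dimensional $K$-subspace $B\subset F$ which contains $1$
and generators of $F|K$. We choose it so large that the residues of the
elements of value $0$ in $B\otimes_K L$ generate $(F.L)w$ over $Lv$. A
basis $e=(e_1,\ldots,e_N)$ of $B$ defines a variety
$X\subseteq\PP^{N-1}_K$ with function field $F$. Since $L$ is maximal,
$B\otimes_K L$ has a basis $s=g^{-1}e$, with $g\in\GL_N(L)$, whose
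elements have value $0$ and have $Lv$-linearly independent residues
$\bar s_i$.

The point $(\bar s_1:\ldots:\bar s_N)$ lies on the special fibre $Y$ of
the closure of $g^{-1}X_L$. Its closure $Y_0$ has function field
$(F.L)w$ and dimension $n$. So $Y_0$ is an irreducible component of $Y$,
and it lies in no hyperplane. A subgroup $\Ga$ or $\Gm$ of the
stabilizer of $Y$ is smooth and connected, hence it preserves $Y_0$. It
acts trivially on $Y_0$ because $Y_0$ is not ruled. Thus
$(\bar s_1,\ldots,\bar s_N)$ is an eigenvector for it. For $\Ga$ the
eigenvalue is $1$, and for $\Gm$ it is a character. By the linear
independence of the $\bar s_i$, the subgroup consists of scalar
matrices.

Theorem~\ref{main} now gives $g=g_0\lambda h$ with $g_0\in\GL_N(K)$,
$\lambda\in L^\times$ and $h\in\GL_N(\cO_L)$. Then $g_0^{-1}e=\lambda hs$
is a basis of $B$ and a valuation basis of $B\otimes_K L$ over $L$, all
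of whose elements have value $v\lambda$. As $1\in B$, we see that
$v\lambda\in vK$. Since $B$ can be taken arbitrarily large, it follows
that $wF=vK$ and that $w$ is the tensor valuation. Its residue ring is
$Fw\otimes_{Kv}Lv$, so $Fw|Kv$ has transcendence degree $n$.
\end{proof}

\begin{corollary}\label{AKE}
In the situation of Theorem~\ref{ruled}, suppose that $Kv$ is
existentially closed in $(F.L)w$. Then $(K,v)$ is existentially closed
in $(F,w)$.
\end{corollary}
\begin{proof}
By the theorem, $(F|K,w)$ has no transcendence defect and $wF=vK$. The
field $Kv$ is existentially closed in the subfield $Fw$ of $(F.L)w$.
Maximal fields are henselian and defectless, and extensions without
transcendence defect of such fields satisfy the existential
Ax--Kochen--Ershov principle \cite{Ktame}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abh} Abhyankar, S.: {\it On the valuations centered in a local
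domain}, Amer.\ J.\ Math.\ {\bf 78} (1956), 321--348

\bibitem{ADF} Anscombe, S.\ -- Dittmann, P.\ -- Fehm, A.: {\it
Axiomatizing the existential theory of $\F_q((t))$}, Algebra Number
Theory {\bf 17} (2023), 2013--2032

\bibitem{AK} Anscombe, S.\ -- Kuhlmann, F.-V.: {\it Notes on extremal
and tame valued fields}, J.\ Symb.\ Logic {\bf 81} (2016), 400--416

\bibitem{Ber} Berkovich, V.: {\it Spectral theory and analytic geometry
over non-Archimedean fields}, Amer.\ Math.\ Soc., Providence, 1990

\bibitem{BCS} Bouthier, A.\ -- \v{C}esnavi\v{c}ius, K.\ -- Scavia, F.:
{\it Generically trivial torsors under constant groups},
arXiv:2505.00505

\bibitem{CGP} Conrad, B.\ -- Gabber, O.\ -- Prasad, G.: {\it
Pseudo-reductive groups}, 2nd ed., Cambridge Univ.\ Press, 2015

\bibitem{DG} Demazure, M.\ -- Gabriel, P.: {\it Groupes alg\'ebriques},
Masson, Paris, 1970

\bibitem{DL} Ducros, A.\ -- Loeser, F.: {\it Nash structure of curves
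over a valued field and tame henselian rationality}, arXiv:2608.00659

\bibitem{FS} Fuchs, L.\ -- Salce, L.: {\it Modules over non-Noetherian
domains}, Amer.\ Math.\ Soc., Providence, 2001

\bibitem{GR} Gabber, O.\ -- Ramero, L.: {\it Almost ring theory},
Lecture Notes in Math.\ {\bf 1800}, Springer, 2003

\bibitem{KSY} Kamensky, M.\ -- Starchenko, S.\ -- Ye, J.: {\it
Peterzil--Steinhorn subgroups and $\mu$-stabilizers in ACF}, J.\ Inst.\
Math.\ Jussieu {\bf 22} (2023)

\bibitem{Kap} Kaplansky, I.: {\it Maximal fields with valuations}, Duke
Math.\ J.\ {\bf 9} (1942), 303--321

\bibitem{KK} Knaf, H.\ -- Kuhlmann, F.-V.: {\it Large imperfect fields
are existentially closed in function fields after finite constant
extension}, arXiv:2606.01310

\bibitem{Kdef} Kuhlmann, F.-V.: {\it The defect}, in: Commutative
Algebra: Noetherian and non-Noetherian perspectives, Springer, 2011

\bibitem{Ktame} Kuhlmann, F.-V.: {\it The algebra and model theory of
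tame valued fields}, J.\ reine angew.\ Math.\ {\bf 719} (2016), 1--43

\bibitem{Ksurvey} Kuhlmann, F.-V.: {\it Model theory of tame valued
fields and beyond: recent developments and open questions},
arXiv:2512.06386

\bibitem{KV} Kuhlmann, F.-V.\ -- Vlahu, I.: {\it The relative
approximation degree in valued function fields}, arXiv:1304.0200

\bibitem{MM} Matsusaka, T.\ -- Mumford, D.: {\it Two fundamental
theorems on deformations of polarized varieties}, Amer.\ J.\ Math.\
{\bf 86} (1964), 668--684

\bibitem{Ohm} Ohm, J.: {\it The ruled residue theorem for simple
transcendental extensions of valued fields}, Proc.\ Amer.\ Math.\ Soc.\
{\bf 89} (1983), 16--18

\bibitem{PS} Peterzil, Y.\ -- Steinhorn, C.: {\it Definable compactness
and definable subgroups of o-minimal groups}, J.\ London Math.\ Soc.\
{\bf 59} (1999), 769--786

\bibitem{Ros} Rosenlicht, M.: {\it Some basic theorems on algebraic
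groups}, Amer.\ J.\ Math.\ {\bf 78} (1956), 401--443

\bibitem{St} {\it The Stacks Project},
\texttt{https://stacks.math.columbia.edu}

\end{thebibliography}
\end{document}
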